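\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\sol}{sol}

\begin{document}

\title[Short proofs on differential zeros of period integrals]
{Differential zeros of period integrals: short proofs of algebraicity and non-emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Huang, Lian and Yau studied the locus $\cN(\delta)$ where a given derivative $\delta$ of every solution to a tautological system vanishes. Their main theorem says that for plane cubics this locus is non-empty when $\delta$ is a constant vector field satisfying certain arithmetic conditions. We prove this for every constant vector field, by a few lines of linear algebra. We also give short proofs of their coinvariant description of $\cN(\delta)$ and of its algebraicity, the latter without assuming that $\delta$ is homogeneous.
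\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Locating the zeros of a special function is an old problem. Hurwitz \cite{Hu} and Van Vleck \cite{V} treated it for the Gauss hypergeometric function, and Eichler and Zagier \cite{EZ} for the Weierstrass $\wp$ function. In several variables, a large supply of special functions comes from the GKZ systems \cite{GKZ} and, more generally, from the tautological systems \cite{LSY}\cite{LY} that govern periods of Calabi-Yau hypersurfaces. Following \cite{CHL}, Chen, Huang, Lian and Yau \cite{CHLY} asked where a fixed derivative of all solutions to such a system vanishes. They described this locus by coinvariants, showed that it is algebraic, and proved that for plane cubics it is often non-empty. Their explicit equations for the locus were later extended from projective spaces to certain flag varieties in \cite{HLYY}.

The purpose of this paper is to give simpler proofs of these three results. The last one, which \cite{CHLY} calls its main theorem, turns out to be elementary.

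\bigskip

{\it Our notation is that of \cite{CHLY}.}
Let $X$ be a smooth complex projective variety with $K_X^{-1}$ very ample, and let $G$ be a connected algebraic group acting on $X$. Put $V^\vee=\Gamma(X,K_X^{-1})$, and let $B\subset V^\vee$ be the Zariski open set of smooth sections. Fix dual bases $a_i$ of $V$ and $a_i^\vee$ of $V^\vee$. Write $\pa_i=\pa/\pa a_i$, and let $D=\C[a,\pa]$ be the Weyl algebra of $V^\vee$. Let $I(\hat X)\subset\C[V]=\C[a^\vee]$ be the ideal of the cone $\hat X\subset V$ over $X$.

Each $\xi\in\hat\fg=\fg\oplus\C e$ gives a linear vector field $Z(\xi)=\sum\xi_{ij}a_i\pa_j$ on $V^\vee$, where $Z(e)$ is the Euler field. Define $\beta_0:\hat\fg\to\C$ by $\beta_0(\fg)=0$ and $\beta_0(e)=1$. The {\it tautological system} is $\tau=D/J$, where the left ideal $J$ is generated by
\[
q(\pa)\quad(q\in I(\hat X)),\qquad Z(\xi)+\beta_0(\xi)\quad(\xi\in\hat\fg).
\]
Its sheaf $\sol(\tau)$ of holomorphic solutions contains the period integrals \cite{LY}. As in \cite{CHLY}, {\it we assume that $\tau$ is regular holonomic}. This is so when $G$ has finitely many orbits on $X$ \cite{LSY}\cite{LY}. For $\delta\in D$, the locus in question is
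\[
\cN(\delta)=\{b\in B\mid \delta\gs(b)=0\text{ for all }\gs\in\sol(\tau)_b\}.
\]

Let $R=\C[V]/I(\hat X)$ and $f=\sum a_ia_i^\vee$. For $b\in V^\vee$, let $f(b)=\sum b_ia_i^\vee$, and let $\gm_b\subset\C[a]$ be the maximal ideal of $b$. The Lie algebra $\hat\fg$ acts on $\C[V]e^{f(b)}$ and on $Re^{f(b)}$ through
\[
Z^\vee(\xi)=-\sum\xi_{ij}a_j^\vee\frac{\pa}{\pa a_i^\vee}-\beta_0(\xi).
\]
In Section 2 we reprove

\begin{thm}[{\cite[Theorems 1.3 and 2.1]{CHLY}}]\label{equiv}
For $\delta\in D$ and $b\in V^\vee$, these conditions are equivalent:
\begin{enumerate}
\item $\delta\gs(b)=0$ for all $\gs\in\sol(\tau)_b$;
\item $(\delta e^f)|_{a=b}$ is zero in $Re^{f(b)}/\hat\fg Re^{f(b)}$;
\item $\delta\in\gm_bD+J$.
\end{enumerate}
\end{thm}

From it we deduce in Section 3

\begin{thm}\label{algebraic}
For every $\delta\in D$, the set $\cN(\delta)$ is Zariski closed in $B$.
\end{thm}

For homogeneous $\delta$ this is \cite[Theorem 1.4]{CHLY}. The proof there resolves the singularities of $V^\vee\setminus B$, analyzes the expansions of solutions along the boundary, and applies the proper mapping theorem and Chow's theorem. We avoid these steps by reading condition (3) as the vanishing of an algebraic section of a vector bundle. Sections 2 and 3 each quote one general textbook theorem on $D$-modules, and \cite{CHLY} relies on versions of both.

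Now let $X=\PP^2$ and $G=SL_3$, and index the coordinates $a_I$ by the exponents of the cubic monomials. In Section 4 we prove

\begin{thm}[Main theorem]\label{main}
Let $\delta=\sum_I\lambda_I\pa_I$ with $(\lambda_I)\in\C^{10}$. Then $\cN(\delta)\neq\emptyset$.
\end{thm}

In \cite[Theorem 7.4]{CHLY} this is proved for $(\lambda_I)\in\Z[i]^{10}$ satisfying
\begin{equation}\label{arith}
\begin{gathered}
\gcd(\lambda_I)_I=1,\qquad(1+i)\mid\lambda_{111},\\
\{\lambda_{300},\lambda_{030},\lambda_{003}\}\not\equiv\{1,0,0\}\pmod{1+i},
\end{gathered}
\end{equation}
by means of the Nullstellensatz and a study of the explicit Aronhold invariants modulo powers of $1+i$. A shorter dimension count is offered in \cite[\S7.3]{CHLY}, but it requires the cubic $h=\delta f$ to be smooth. It therefore does not give that theorem: $\delta=\pa_{210}$ satisfies \eqref{arith}, and its cubic $x_1^2x_2$ is singular.

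That dimension count is the closest antecedent of our proof. We keep its idea of moving $h$ into the tangent space of the orbit of a fixed smooth cubic. The new point is that for the Fermat cubic this can be done by hand, for every $h$. Section 4 is independent of Sections 2 and 3, and the proof of Theorem \ref{main} uses no outside result.

\section{Differential zeros and coinvariants}

Regularity enters only through the following theorem.

\begin{thm}[{See \cite[Chapter VI]{KK}, \cite[\S7.3]{HTT}}]\label{convergence}
If $D/J$ is regular holonomic and $b\in V^\vee$, then every formal power series in $\C[[a-b]]$ annihilated by $J$ converges near $b$.
\end{thm}

The first part of the proof below is the standard duality between formal solutions and the fiber of a $D$-module. The second is the computation behind the coinvariant description of $\tau$ in \cite{BHLSY}\cite{HLZ}, carried out at one point. Both use the decomposition $D=\C[\pa]\oplus\gm_bD$, obtained by writing coefficients on the left.

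\begin{proof}[Proof of Theorem \ref{equiv}]
Clearly (3) implies (1). Suppose that (3) fails. Choose a linear form $\ell$ on $D$ which vanishes on $\gm_bD+J$ and has $\ell(\delta)=1$, and form the power series
\[
\gs=\sum_\alpha\ell(\pa^\alpha)\frac{(a-b)^\alpha}{\alpha!}.
\]
Then $P\gs(b)=\ell(P)$ for all $P\in D$, since the two sides agree on $\C[\pa]$ and vanish on $\gm_bD$. For $P\in J$ we get $\pa^\alpha P\gs(b)=\ell(\pa^\alpha P)=0$ for all $\alpha$, so $P\gs=0$. By Theorem \ref{convergence}, $\gs\in\sol(\tau)_b$. As $\delta\gs(b)=1$, condition (1) fails.

To compare (2) and (3), consider
\[
\epsilon:D\to\C[V]e^{f(b)},\qquad P\mapsto(Pe^f)|_{a=b}.
\]
It sends $g(a)\pa^\alpha$ to $g(b)(a^\vee)^\alpha e^{f(b)}$, so it is onto with kernel $\gm_bD$. We have
\[
q(\pa)e^f=q(a^\vee)e^f,\qquad (Z(\xi)+\beta_0(\xi))e^f=-Z^\vee(\xi)e^f,
\]
and the operators $q(a^\vee)$ and $Z^\vee(\xi)$ commute with $D$ and with setting $a=b$. Hence $\epsilon(J)=I(\hat X)e^{f(b)}+\hat\fg\,\C[V]e^{f(b)}$. So (2) says that $\epsilon(\delta)\in\epsilon(J)$, and this is (3).
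\end{proof}

\section{Algebraicity of the zero locus}

The inverse image of a holonomic algebraic $D$-module under a morphism of smooth varieties is holonomic, and a holonomic module is a vector bundle on a dense Zariski open set. Applied to the smooth locus of a subvariety, these facts read as follows.

\begin{thm}[{See \cite[\S\S3.1--3.2]{HTT}}]\label{generic}
If $\tau$ is holonomic, then every irreducible closed subvariety $Y\subset V^\vee$ has a non-empty affine open subset $U$ such that $\C[U]\otimes_{\C[a]}\tau$ is a free $\C[U]$-module of finite rank, possibly zero.
\end{thm}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $\cM$ be the set of all $b\in V^\vee$ satisfying the conditions of Theorem \ref{equiv}, so that $\cN(\delta)=\cM\cap B$. It is closed in the analytic topology: if $\delta\gs(b)\neq0$ for some $\gs\in\sol(\tau)_b$, then the same solution excludes all nearby points.

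Let $Y$ be an irreducible component of the Zariski closure of $\cM$, so that $\cM\cap Y$ is Zariski dense in $Y$. Take $U\subset Y$ as in Theorem \ref{generic}, and let $g_1,\dots,g_r\in\C[U]$ be the coordinates of $1\otimes\delta$ in a basis of $\C[U]\otimes_{\C[a]}\tau$. The fiber of this module at $b\in U$ is $\tau/\gm_b\tau=D/(\gm_bD+J)$, so condition (3) gives
\[
\cM\cap U=\{b\in U\mid g_1(b)=\dots=g_r(b)=0\}.
\]
Thus $\cM\cap U$ is both Zariski closed and Zariski dense in $U$, that is, $U\subset\cM$. Since $U$ is dense in $Y$ in the analytic topology, $Y\subset\cM$. Therefore $\cM$ equals its Zariski closure.
\end{proof}

\begin{rem}
If $G$ is transitive on $X$, neither quoted theorem is needed for Theorem \ref{algebraic}. The principal symbols of $J$ can vanish at $(b,\zeta)\in V^\vee\times V$ with $\zeta\neq0$ only if $\zeta\in\hat X$ and $b$ kills $\hat\fg\zeta=T_\zeta\hat X$, and then $b\notin B$. So $\tau|_B$ is an algebraic vector bundle with a flat connection, and its formal solutions converge by Cauchy's theorem. By condition (3), $\cN(\delta)$ is the zero set of the section $\delta$ of this bundle.
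\end{rem}

\section{Non-emptiness for elliptic curves}

\subsection{Two lemmas}
Let $X=\PP^2$ and $G=SL_3$. Then $V^\vee$ is the space of cubic forms on $\C^3$, and $\fsl_3$ acts on it by the operators
\begin{equation}\label{operator}
\xi=\sum_{i,j}c_{ij}\,x_i\frac{\pa}{\pa x_j},\qquad c_{11}+c_{22}+c_{33}=0.
\end{equation}
This description holds in any linear coordinates $x_1,x_2,x_3$ on $\C^3$, because the trace is invariant under conjugation. The operator $\delta=\sum\lambda_I\pa_I$ is the derivative in the direction of the cubic $h=\sum\lambda_Ia_I^\vee$.

The first lemma is the easy direction of the criterion in \cite[Lemma 7.2]{CHLY}, and it follows directly from the definitions.

\begin{lem}\label{tangent}
If $b\in B$ and $h=\xi b$ for some $\xi$ as in \eqref{operator}, then $b\in\cN(\delta)$.
\end{lem}

\begin{proof}
The vector field $a\mapsto\xi a$ on $V^\vee$ lies in $Z(\fsl_3)\subset J$, so it kills every $\gs\in\sol(\tau)_b$. Hence $\delta\gs(b)=d\gs_b(h)=d\gs_b(\xi b)=0$.
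\end{proof}

\begin{lem}\label{normal}
Every ternary cubic form $h$ can be written, in suitable linear coordinates, as
\begin{equation}\label{form}
h=\sum_{i,j}c_{ij}\,x_ix_j^2,\qquad c_{11}+c_{22}+c_{33}=0.
\end{equation}
\end{lem}

\begin{proof}
We may assume $h\neq0$. Let $H$ be the symmetric trilinear form with $H(v,v,v)=h(v)$. In the coordinates dual to a basis $v_1,v_2,v_3$, the coefficient of $x_i^3$ is $h(v_i)$. The only cubic monomial not of the form $x_ix_j^2$ is $x_1x_2x_3$, and its coefficient is $6H(v_1,v_2,v_3)$. So we need a basis with
\[
H(v_1,v_2,v_3)=0,\qquad h(v_1)+h(v_2)+h(v_3)=0.
\]

Pick $v_1$ with $h(v_1)\neq0$. Pick $v_2\notin\C v_1$ so close to $v_1$ that $h(v_2)\neq0$ and $H(v_1,v_2,v_1)\neq0$. Complete these to a basis, and subtract a multiple of $v_1$ from $v_3$ to make $H(v_1,v_2,v_3)=0$. This equation survives rescaling the vectors. Now rescale $v_2$ so that $h(v_2)+h(v_3)\neq0$, and then rescale $v_1$ so that $h(v_1)=-h(v_2)-h(v_3)$.
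\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose coordinates in which $h$ has the form \eqref{form}, and define $\xi$ by \eqref{operator} with the same $c_{ij}$. The Fermat cubic
\[
b=\tfrac13(x_1^3+x_2^3+x_3^3)
\]
is smooth, and $\xi b=\sum c_{ij}x_ix_j^2=h$. By Lemma \ref{tangent}, $b\in\cN(\delta)$.
\end{proof}

\begin{exm}
The operators $\pa_{111}$ and $\pa_{300}$ violate \eqref{arith} and have singular cubics, so neither non-emptiness result in \cite[\S7]{CHLY} applies to them. The smooth cubic $b=x_1^2x_2+x_2^3+x_3^3$ lies in both loci, because
\[
x_1x_2x_3=\frac12x_3\frac{\pa b}{\pa x_1},\qquad
x_1^3=x_1\frac{\pa b}{\pa x_2}-\frac32x_2\frac{\pa b}{\pa x_1}.
\]
\end{exm}

\subsection{A refinement}
The same coordinates give the conclusion of \cite[\S7.3]{CHLY}, now with no hypothesis on $h$.

\begin{prop}\label{orbits}
For every $\delta=\sum\lambda_I\pa_I$, the locus $\cN(\delta)$ meets every $SL_3$-orbit in $B$.
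\end{prop}

\begin{proof}
Keep the coordinates of \eqref{form}. Every smooth plane cubic is projectively equivalent to a member of the Hesse pencil \cite[\S2]{AD}, so each orbit in $B$ contains a nonzero multiple of some
\[
b=\tfrac13(x_1^3+x_2^3+x_3^3)+t\,x_1x_2x_3.
\]
Here $t^3\neq-1$, as otherwise $b$ is singular at $(t,t,-1)$. The space $\fsl_3b$ does not change when $b$ is scaled, so by Lemma \ref{tangent} it is enough to show that it contains $h$. For $\{i,j,k\}=\{1,2,3\}$, it contains
\[
x_i\frac{\pa b}{\pa x_i}-x_j\frac{\pa b}{\pa x_j}=x_i^3-x_j^3,\qquad
x_i\frac{\pa b}{\pa x_j}=x_ix_j^2+t\,x_kx_i^2.
\]
Modulo $\fsl_3b$ we therefore have
\[
x_ix_j^2\equiv-t\,x_kx_i^2\equiv t^2x_jx_k^2\equiv-t^3x_ix_j^2,
\]
so $x_ix_j^2\equiv0$. Thus $\fsl_3b$ contains every cubic of the form \eqref{form}.
\end{proof}

\begin{rem}
That $\fsl_3b$ is independent of $t$ is known. It expresses the fact that ternary cubics form a polar representation in the sense of Dadok and Kac \cite{DK}, with the Hesse pencil as a Cartan subspace. In the adjoint representation, the counterpart of Lemma \ref{normal} is the classical fact that a traceless matrix is similar to one with zero diagonal, which underlies Shoda's theorem \cite{Sh} that such a matrix is a commutator.
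\end{rem}

\end{document}
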